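\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\widim}{\mathrm{Widim}}
\newcommand{\ocap}{\mathrm{ocap}}
\newcommand{\st}{\mathrm{St}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Hurewicz inequality for mean dimension over a prescribed base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
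We show that the Hurewicz inequality for mean dimension holds for all extensions of a system $Y$ if and only if $\mdim(Y)$ is zero or infinite.
If an action $Y$ of a countably infinite amenable group has positive mean dimension, then every value in $[\mdim(Y),\infty]$ is the mean dimension of an extension with zero relative mean dimension.
The extension can be taken minimal if $Y$ is free and minimal.
For $\Z^\ell$-actions, the widths of its fibers can be bounded independently of time at every scale.
We also prove a sharp multiplicative inequality for such maps.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and basic definitions}

By a classical theorem of Hurewicz \cite[Theorem VI 7]{HW}, a continuous map between compact metrizable spaces lowers dimension by at most the largest dimension of a fiber.
Tsukamoto \cite{Tsu} discovered that the corresponding statement for mean dimension is false in general, but true when the base has zero mean dimension.
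In this paper we determine all the bases over which it is true.

We fix a countably infinite amenable group $\Gamma$. The results on positive mean dimension are new already for $\Gamma=\Z$.
A \textbf{system} is a compact metrizable space with a continuous action of $\Gamma$, and a \textbf{factor map} is an equivariant continuous surjection.
All polyhedra are compact.
A continuous map on a metric space $(A,d)$ is an \textbf{$\varepsilon$-embedding} if its fibers have diameter less than $\varepsilon$.
We write $\widim_\varepsilon(A,d)$ for the least dimension of a polyhedron that receives an $\varepsilon$-embedding from $A$.

For a system $X$ with a metric $d$ and a nonempty finite set $F\subset\Gamma$, put $d_F(x,x')=\max_{g\in F}d(gx,gx')$.
The \textbf{mean dimension} \cite{Gro99,LW} is given by
\[ \mdim_\varepsilon(X)=\lim_F\frac{\widim_\varepsilon(X,d_F)}{|F|},\qquad \mdim(X)=\sup_{\varepsilon>0}\mdim_\varepsilon(X), \]
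where $\lim_F$ is the limit along left F{\o}lner sets.
The \textbf{relative mean dimension} \cite{Tsu,QLZ} of a factor map $\pi:X\to Y$ is given by
\[ W_\varepsilon(\pi,F)=\sup_{y\in Y}\widim_\varepsilon\left(\pi^{-1}(y),d_F\right),\qquad
\mdim(\pi)=\sup_{\varepsilon>0}\lim_F\frac{W_\varepsilon(\pi,F)}{|F|}. \]
These limits exist by the Ornstein--Weiss lemma. We also set
\[ W_\varepsilon(\pi)=\sup_F W_\varepsilon(\pi,F), \]
the supremum being over all finite $F$.
We say that $\pi$ has \textbf{bounded width} if $W_\varepsilon(\pi)<\infty$ for every $\varepsilon>0$.
This does not depend on the metric. It is much stronger than $\mdim(\pi)=0$, which asks only for sublinear growth.

\begin{problem}\label{problem}
For which systems $Y$ does every factor map $\pi:X\to Y$ satisfy
\begin{equation}\label{eq: Hurewicz}
\mdim(X)\le\mdim(Y)+\mdim(\pi)\,?
\end{equation}
\end{problem}

We recall what is known for $\Gamma=\Z$.
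Tsukamoto proved \eqref{eq: Hurewicz} when $\mdim(Y)=0$ \cite[Theorem 1.5]{Tsu}.
He also constructed, for each $\delta>0$, a factor map with $\mdim(X)=1$, $\mdim(Y)<\delta$ and $\mdim(\pi)=0$ \cite[Theorem 1.3]{Tsu}, as well as a variant with $\mdim(X)=\infty$.
Shi \cite{Shi} showed that every $X$ with positive mean dimension and the marker property has such factors.
In both works the base is an output of the construction and cannot be chosen in advance.
In the positive direction, Huo, Ouyang, Shi and Tsukamoto \cite{HOST} proved that \eqref{eq: Hurewicz} becomes true if $\mdim(\pi)$ is replaced by the lower conditional metric mean dimension.

\subsection{Main results}

Our first theorem produces counterexamples over every base of finite positive mean dimension, with any prescribed defect.

\begin{theorem}\label{theorem: main}
Let $Y$ be a system with $\mdim(Y)>0$, and let $\mdim(Y)\le a\le\infty$.
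Then there is a factor map $\pi:X\to Y$ with
\[ \mdim(X)=a,\qquad \mdim(\pi)=0. \]
Moreover, the following can be arranged simultaneously.
\begin{enumerate}
\item If $\Gamma=\Z^\ell$, then $\pi$ has bounded width.
\item If $Y$ is free and minimal, then $X$ is minimal.
\end{enumerate}
\end{theorem}

A minimal $\Z$-system of positive mean dimension is automatically free.
Our second theorem says how much of the Hurewicz theorem survives.

\begin{theorem}\label{theorem: positive}
Let $\pi:X\to Y$ be a factor map.
\begin{enumerate}
\item If $\mdim(Y)=0$, then $\mdim(X)=\mdim(\pi)$.
\item If $W_\varepsilon(\pi)<\infty$, then
\[ \mdim_\varepsilon(X)\le\left(W_\varepsilon(\pi)+1\right)\mdim(Y). \]
For every integer $w\ge0$ there is an example with $W_\varepsilon(\pi)=w$ in which both sides equal $1$.
\end{enumerate}
\end{theorem}

Part (1) extends \cite[Theorem 1.5]{Tsu} to amenable groups. Our proof does not use the small boundary property.
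The two theorems together answer Problem \ref{problem}.

\begin{corollary}
The inequality \eqref{eq: Hurewicz} holds for all extensions of $Y$ if and only if $\mdim(Y)\in\{0,\infty\}$.
If $Y$ is free and minimal, the same is true for the class of minimal extensions.
\end{corollary}

\begin{remark}
In Theorem \ref{theorem: main} (1) the bound on the widths must depend on $\varepsilon$ when $a>\mdim(Y)$. We explain this for $\Gamma=\Z$.
If $W_\varepsilon(\pi)\le w$ for all $\varepsilon$, then the fibers have dimension at most $w$.
By \cite{Levin} there is then a map $f:X\to[0,1]^{w+1}$ such that $(\pi,f)$ has zero dimensional fibers.
Apply Theorem \ref{theorem: positive} (2) to the action of $N\Z$ and the map that records $\pi$ and the values of $f$ along the $N\Z$-orbit.
This gives $N\mdim(X)\le N\mdim(Y)+w+1$ for all $N$, so $\mdim(X)\le\mdim(Y)$.

We do not know whether (1) holds for all amenable groups, or whether freeness is needed in (2).
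\end{remark}

Here is the idea of the proof of Theorem \ref{theorem: main}.
We take real coordinates on $Y$, and attach a $C$-dimensional cube wherever one of them is an integer.
A coordinate that equals an integer carries no dimension, so it is available to store information about the attached cubes.
We store just enough to make the fibers narrow.
The difficulty is to show, with no structure on $Y$, that the result has mean dimension of order $C\cdot\mdim(Y)$.
If the extension has small width, then $Y$ has small width after multiplication by a cube.
Over long time windows, the Freudenthal suspension theorem lets us cancel the cube.

Several ingredients come from earlier work.
Maps with narrow fibers and the multiplicative inequality for widths are due to Gromov \cite[p.~107]{Gro88}; see also \cite{BB}.
Applying such maps block by block and summing over the scales is the method of \cite{Tsu}.
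Our use of many disjoint grids resembles the Kolmogorov--Ostrand trick \cite{Ost}.
The Freudenthal theorem was applied to mean dimension in \cite{HOST}, and stable methods for compressing maps into cubes appear in \cite{OAI}.
Forcing minimality by prescribing patterns on sparse sets goes back to \cite{FW,LW}.

Section \ref{section: positive} depends only on Section \ref{section: preliminaries}, and we use Theorem \ref{theorem: positive} freely in Section \ref{section: main}.

\section{Preliminaries}\label{section: preliminaries}

\subsection{Facts on $\varepsilon$-width dimension}

Products carry the maximum metric, and $\norm{\cdot}$ is the maximum norm unless stated otherwise.

\begin{lemma}\label{lemma: basic}
Let $(A,d)$ be a compact metric space.
\begin{enumerate}
\item $\widim_\varepsilon$ is subadditive under products and monotone under inclusions.
\item Every closed set $E\subset A$ has a neighborhood with the same $\widim_\varepsilon$ as $E$.
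\item If $f:A\to B$ is continuous and $B$ is compact, metrizable and zero dimensional, then $\widim_\varepsilon(A,d)\le\sup_b\widim_\varepsilon(f^{-1}(b),d)$.
\item Let $h$ be a continuous map from $A$ to a normed space $V$ such that $\norm{h(x)-h(x')}\le\gamma$ whenever $d(x,x')<\varepsilon$.
Then there are a polyhedron $P$ with $\dim P\le\widim_\varepsilon(A,d)$, a continuous map $f:A\to P$ and a piecewise linear map $\tilde h:P\to V$ such that $\lVert\tilde h\circ f-h\rVert\le\gamma$ and every value of $\tilde h$ is within $\gamma$ of a value of $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) see \cite[Section 2]{Tsu}. Part (3) follows from (2) by taking a fine clopen partition of $B$.

For (4), take an optimal $\varepsilon$-embedding $f:A\to P$.
Subdivide $P$ until the preimages of the open stars $\st(v)$ have diameter less than $\varepsilon$.
Keep only the simplices whose interiors meet $f(A)$, together with their faces.
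For each vertex $v$ choose $x_v\in f^{-1}(\st(v))$, put $\tilde h(v)=h(x_v)$, and extend linearly.
If $f(x)$ is interior to a simplex $\sigma$, then all of $\tilde h(\sigma)$ is within $\gamma$ of $h(x)$.
\end{proof}

\begin{lemma}\label{lemma: grid}
Let $\Lambda\subset\R$ be a coset of $h\Z$, where $h>0$.
Let $E\subset\R^m$ be a compact set whose points have at most $j$ coordinates in $\Lambda$.
Then there is a continuous map $\psi$ from $E$ to a polyhedron of dimension at most $j$ in $\R^m$ with $\norm{\psi(x)-x}\le h/2$.
In particular $\widim_\varepsilon(E,\norm{\cdot})\le j$ for $\varepsilon>h$.
\end{lemma}

\begin{proof}
By compactness there is $0<\kappa<h/2$ such that each point of $E$ has at most $j$ coordinates within $\kappa$ of $\Lambda$.
Apply to each coordinate the function that sends $[\lambda+\kappa,\lambda+h-\kappa]$ to $\lambda+h/2$ for all $\lambda\in\Lambda$ and is linear in between.
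The image lies in the $j$-skeleton of the cubical grid with vertex set $(\Lambda+h/2)^m$.
\end{proof}

For $n,l\ge1$ put $\Lambda_{n,l}=\frac1n\left(\Z+\frac1{l+1}\right)$.
We fix continuous functions $b_{n,l}:\R\to[0,1]$ such that
\begin{itemize}
\item $b_{n,l}>0$ on $\Lambda_{n,l}$, and $b_{n,l}(0)=0$;
\item for each $n$, the sets $\{b_{n,l}>0\}$ $(l\ge1)$ are pairwise disjoint.
\end{itemize}
They exist because the points $1/(l+1)$ are nonzero and form a discrete subset of $\R/\Z$.

\subsection{Tilings}

The group acts on sequences by $(gx)_h=x_{hg}$.
By \cite[Theorem 5.2]{DHZ} there is a sequence of partitions of $\Gamma$ into finite sets, called \textbf{$k$-tiles} $(k\ge1)$, with the following properties.
\begin{itemize}
\item Each $k$-tile is given as $Sc$, where $c$ is its \textbf{center} and $S\ni e$ belongs to a finite family $\mathcal S_k$ of \textbf{shapes}.
\item Each $(k+1)$-tile is a union of $k$-tiles.
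\item Any choice of shapes $S_k\in\mathcal S_k$ is a F{\o}lner sequence.
\end{itemize}
For $\Gamma=\Z^\ell$ we use dyadic cubes.
Code each partition by writing the shapes at the centers, and let $Z$ be the orbit closure of the resulting sequence.
Then $Z$ is a zero dimensional system, and each $z\in Z$ is a sequence of partitions with the same three properties.

A \textbf{$k$-block} is a $k$-tile together with its center and all the tiles of lower levels in it, with their centers.
There are finitely many $k$-blocks up to right translation, and no nontrivial translation fixes a block.
The $k$-block containing a given element of $\Gamma$ is a locally constant function of $z$.

If $f$ is a subadditive right invariant function of finite sets, then tiling large shapes by $k$-tiles gives
\begin{equation}\label{eq: tiles}
\lim_F\frac{f(F)}{|F|}\le\max_{S\in\mathcal S_k}\frac{f(S)}{|S|}\qquad(k\ge1).
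\end{equation}
The right-hand side converges to the left-hand side as $k\to\infty$.

\section{Proof of Theorem \ref{theorem: main}}\label{section: main}

If $a=\mdim(Y)$ we take $X=Y$. So we assume
\[ 0<D:=\mdim(Y)<a\le\infty. \]
Fix $\varepsilon_0>0$ with
\[ \theta:=\mdim_{\varepsilon_0}(Y)>D/2. \]
Choose a continuous map $\varphi:Y\to\R^r$ such that
\begin{equation}\label{eq: phi}
\norm{\varphi(y)-\varphi(y')}\le4\ \Longrightarrow\ d(y,y')<\varepsilon_0.
\end{equation}
Large multiples of the distances to the points of a finite $(\varepsilon_0/4)$-dense set will do.
Fix an integer $R\ge\max\norm{\varphi}+1$, and put $J=[-R,R]$.

For $B\subset\Gamma$ write $\hat B=B\times\{1,\dots,r\}$.
Define $\Phi:Y\to\R^{\hat\Gamma}$ by $\Phi(y)=(\varphi(gy))_{g\in\Gamma}$, and let $\Phi_B$ be its restriction to $\hat B$.

\subsection{An extension with narrow fibers}

Fix an integer $C\ge2$, and put
\[ \mathcal C=\left([-1,1]^C\right)^{\hat\Gamma},\qquad w_n=2^nC-1. \]
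A point $x\in\mathcal C$ consists of vectors $x_i\in[-1,1]^C$ $(i\in\hat\Gamma)$. We call their components the \textbf{entries} of $x$.

Choose pairwise disjoint finite sets $L_k\subset\mathbb N$ such that $|L_k|>r|S|$ for all $S\in\mathcal S_k$.
A \textbf{test} of $z\in Z$ is a triple $\tau=(n,B,l)$, where $B$ is a $k$-block of $z$, $n\le k$ and $l\in L_k$.
Let $\mu_\tau(x)$ be the $(w_n+1)$-th largest of the values of $b_{n,l}$ at the entries of $x$ over $\hat B$.
If there are at most $w_n$ such entries, put $\mu_\tau(x)=0$.
The function $\mu_\tau$ is continuous, and it does not increase when entries are replaced by zero.
We write $\mu(x)=(\mu_\tau(x))_\tau$.

For a block $B$, let $\mathcal R(B)$ be the finite set of tests that belong to $B$ or to its sub-blocks.
Let $\Omega$ be the set of triples $(z,s,\omega)$ such that $z\in Z$, $s\in J^{\hat\Gamma}$, $\omega=(\omega_\tau)$ is a family of numbers in $[0,1]$ indexed by the tests of $z$, and
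\begin{equation}\label{eq: budget}
\#\{i\in\hat B\mid s_i\notin\Z\}+\#\{\tau\in\mathcal R(B)\mid\omega_\tau\ne0\}\le r|B|
\end{equation}
for every block $B$ of $z$.
We store $\omega_{(n,B,l)}$ in the slot $(n,l)$ at the center of $B$, and put zero in the unused slots.
In this way $\Omega$ is a closed invariant subset of $Z\times\bigl(J^r\times[0,1]^{\mathbb N^2}\bigr)^\Gamma$.

The next lemma is our substitute for Gromov's lemma.

\begin{lemma}\label{lemma: tests}
\begin{enumerate}
\item Let $(z,s,\omega)\in\Omega$, let $B$ be a $k$-block of $z$, and let $n\le k$.
Then the projection of $\{x\in\mathcal C\mid\mu(x)\le\omega\}$ to the coordinates over $\hat B$ has $\widim_{2/n}$ at most $w_n$.
\item Let $z\in Z$, $s\in J^{\hat\Gamma}$ and $x\in\mathcal C$.
If $s_i\in\Z$ whenever $x_i\neq0$, then $(z,s,\mu(x))\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq: budget} and $|L_k|>r|B|$, there is $l\in L_k$ with $\omega_{(n,B,l)}=0$.
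So each $x$ in question has at most $w_n$ entries over $\hat B$ in $\Lambda_{n,l}$. Apply Lemma \ref{lemma: grid}.

(2) Fix a block $B$, and let $N=\#\{i\in\hat B\mid s_i\in\Z\}$.
Then $x$ has at most $CN$ nonzero entries over $\hat B$.
Fix $n$.
At a given entry, $b_{n,l}$ is positive for at most one $l$, and for none if the entry is zero.
This $l$ determines the level $k$, and hence the $k$-block containing the entry.
Thus each nonzero entry contributes to at most one test with first component $n$.
A test with $\mu_\tau(x)>0$ needs $w_n+1$ contributions.
So the number of $\tau\in\mathcal R(B)$ with $\mu_\tau(x)>0$ is at most $\sum_{n\ge1}CN/(w_n+1)=N$.
This is \eqref{eq: budget}.
\end{proof}

We now encode $\omega$ in a small perturbation of $s$.

\begin{lemma}\label{lemma: encoding}
There is an equivariant continuous map $G:\Omega\to\R^{\hat\Gamma}$ with zero dimensional fibers such that $\norm{G(z,s,\omega)-s}\le1/8$.
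\end{lemma}

\begin{proof}
For a block $B$, let $\Omega_B\subset J^{\hat B}\times[0,1]^{\mathcal R(B)}$ be defined by the inequalities \eqref{eq: budget} for $B$ and its sub-blocks.
It is a finite union of cubes of dimension at most $r|B|$.
By general position, every continuous map $\Omega_B\to\R^{\hat B}$ can be uniformly approximated by piecewise linear maps with finite fibers.

By induction on $k$ we choose maps $G_B:\Omega_B\to\R^{\hat B}$ with finite fibers for all $k$-blocks $B$.
We make the choice for one block in each translation class and translate it to the others.
For $k=1$ we require $G_B$ to be within $\delta_1=1/16$ of the projection $(s,\omega)\mapsto s$.
For $k>1$ we require it to be within $\delta_k$ of the map $(G_{B'})_{B'}$, where $B'$ runs over the $(k-1)$-blocks in $B$.

The numbers $\delta_k$ are chosen as follows.
Once the maps of level $k$ are fixed, there is $\gamma_k>0$ such that every connected subset of $\Omega_B$ whose image has diameter at most $\gamma_k$ has diameter less than $1/k$.
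Otherwise a Hausdorff limit would be a nontrivial continuum in a fiber.
Put $\delta_{k+1}=\min(\delta_k/2,\gamma_k/4)$.

Putting together the maps $G_B$ for the $k$-blocks of $z$ gives an equivariant continuous map $G^{(k)}:\Omega\to\R^{\hat\Gamma}$.
These maps converge uniformly to a map $G$ with $\norm{G-s}\le1/8$ and $\lVert G-G^{(k)}\rVert\le\gamma_k/2$.
On a connected subset of a fiber of $G$ the point $z$ is constant, and the coordinates belonging to a $k$-block vary by less than $1/k$.
Every coordinate belongs to blocks of all large levels, so the subset is a point.
Hence the compact fibers of $G$ are zero dimensional.
\end{proof}

We define the system
\[ X(C)=\left\{(y,z,s,\omega,x)\in Y\times\Omega\times\mathcal C\ \middle|\ G(z,s,\omega)=\Phi(y),\ \mu(x)\le\omega\right\}. \]
Let $\pi:X(C)\to Y$ be the projection, and let $X_0\subset X(C)$ be the subsystem given by $x=0$.

\begin{proposition}\label{prop: fibers}
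The map $\pi:X_0\to Y$ is onto, and $\mdim(X_0)\le D$.
The map $\pi:X(C)\to Y$ has $\mdim(\pi)=0$. It has bounded width if $\Gamma=\Z^\ell$.
\end{proposition}

\begin{proof}
Fix $y$ and $z$. We have $(z,s,0)\in\Omega$ for all $s$.
The continuous map $s\mapsto\Phi(y)+s-G(z,s,0)$ sends $J^{\hat\Gamma}$ into itself, so it has a fixed point by the Schauder--Tychonoff theorem.
Thus $X_0\to Y$ is onto.
Its fibers are zero dimensional by Lemma \ref{lemma: encoding}, so Theorem \ref{theorem: positive} (2) gives $\mdim(X_0)\le D$.

Let $\varepsilon>0$.
There are $n$ and a finite set $K\subset\Gamma$ with the following property: two points of $X(C)$ with the same $(y,z,s,\omega)$ are at distance less than $\varepsilon$ if their entries over $\hat K$ differ by less than $2/n$.
Apply Lemma \ref{lemma: basic} (3) to the map from $\pi^{-1}(y)$ to $\pi^{-1}(y)\cap X_0$ that replaces $x$ by $0$.
With Lemma \ref{lemma: tests} (1) we obtain, for every $k\ge n$,
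\[ W_\varepsilon(\pi,F)\le w_n\cdot\sup_{z\in Z}\#\{\text{$k$-tiles of $z$ meeting $KF$}\}. \]
Along F{\o}lner sets the last factor is at most $(1+o(1))|F|/\min_{S\in\mathcal S_k}|S|$.
Letting $k\to\infty$ gives $\mdim(\pi)=0$.
If $\Gamma=\Z^\ell$, then $KF$ meets at most $2^\ell$ tiles of any sufficiently large level. So $W_\varepsilon(\pi)\le2^\ell w_n$.
\end{proof}

\subsection{A desuspension lemma}

We use the Freudenthal suspension theorem \cite[Corollary 4.24]{Hatcher} in the following form.
If $E$ is a $(j-1)$-connected CW complex, then the natural map from $E$ to the loop space of its suspension is $(2j-1)$-connected.

\begin{lemma}\label{lemma: desuspension}
Let $j\ge2$, and let $A\subset\R^n$ be a locally finite union of affine subspaces of codimension at least $j+1$.
Let $P$ be a polyhedron with $\dim P\le2j-1$, and let $f:P\to\R^n$ be continuous.
Suppose that for some $M$ there is a continuous map
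\[ H:P\times[-1,1]^M\to(\R^n\times\R^M)\setminus(A\times\{0\}),\qquad\norm{H(p,v)-(f(p),v)}<1. \]
Then there is a continuous map $f':P\to\R^n\setminus A$ with $\norm{f'-f}<1$.
\end{lemma}

\begin{proof}
It is enough to treat $M=1$.
Indeed, that case applies to $P\times[-1,1]^{M-1}$, $f\times\mathrm{id}$ and $A\times\{0\}\subset\R^{n+M-1}$, with $j+M-1$ in place of $j$, and it lowers $M$ by one.

Let $M=1$. Choose $\gamma>0$ with $\norm{H(p,v)-(f(p),v)}<1-\gamma$ for all $p,v$.
Triangulate $P$ so that $f$ varies by less than $\gamma$ on each simplex.
For a simplex $\sigma$, let $B_\sigma$ be the open $(1-\gamma)$-neighborhood of the convex hull of $f(\sigma)$. Put
\[ E_\sigma=B_\sigma\setminus A,\qquad U_\sigma=(B_\sigma\times\R)\setminus(A\times\{0\}). \]
Let $\Pi_\sigma$ be the space of paths $[-1,1]\to U_\sigma$ that start in $B_\sigma\times(-\infty,0)$ and end in $B_\sigma\times(0,\infty)$.
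We regard $E_\sigma$ as a subspace of $\Pi_\sigma$ by identifying $t$ with the path $v\mapsto(t,v)$.
All these spaces increase with $\sigma$.

The set $B_\sigma$ is open and convex, so $E_\sigma$ is $(j-1)$-connected by general position.
The space $U_\sigma$ is the union of the two contractible open sets
\[ (E_\sigma\times\R)\cup(B_\sigma\times(0,\infty)),\qquad(E_\sigma\times\R)\cup(B_\sigma\times(-\infty,0)), \]
whose intersection is $E_\sigma\times\R$.
So $U_\sigma$ has the homotopy type of the suspension of $E_\sigma$.
Since the endpoints of the paths range over contractible sets, $\Pi_\sigma$ has the homotopy type of the loop space of $U_\sigma$, and $E_\sigma\subset\Pi_\sigma$ corresponds to the suspension map.
Therefore the pair $(\Pi_\sigma,E_\sigma)$ is $(2j-1)$-connected.

The map $p\mapsto H(p,\cdot)$ sends each $\sigma$ into $\Pi_\sigma$.
We deform it by induction over the skeleta, keeping each $\sigma$ in $\Pi_\sigma$, to a map $f'$ with $f'(\sigma)\subset E_\sigma$ for all $\sigma$.
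The obstruction on $\sigma$ lies in $\pi_{\dim\sigma}(\Pi_\sigma,E_\sigma)$, which vanishes.
Finally, every point of $B_\sigma$ is at distance less than $1$ from $f(p)$ for all $p\in\sigma$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop: lower bound}
$\mdim(X(C))\ge C\theta$.
\end{proposition}

\begin{proof}
Write $X=X(C)$.
Choose $\eta>0$ such that points of $X$ at distance less than $\eta$ have entries over $\widehat{\{e\}}$ differing by at most $1/16$.
For a finite set $F\subset\Gamma$ and an integer $j$ put
\begin{gather*}
j_F=\left\lfloor\widim_\eta(X,d_F)/C\right\rfloor,\\
A(F,j)=\{t\in\R^{\hat F}\mid\text{more than $j$ coordinates of $t$ are integers}\}.
\end{gather*}

\begin{claim}\label{claim: stable}
For every $F$ there are $M$ and a continuous map
\[ H_F:Y\times[-1,1]^M\to(\R^{\hat F}\times\R^M)\setminus(A(F,j_F)\times\{0\}) \]
with $\norm{H_F(y,v)-(\Phi_F(y),v)}\le3/4$.
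\end{claim}

\begin{proof}
In $(\R^C)^{\hat F}$, the condition that $j_F+1$ given vectors vanish has codimension $C(j_F+1)>\widim_\eta(X,d_F)$.
By Lemma \ref{lemma: basic} (4) and general position, there is a continuous map $x'=(x'_i)_{i\in\hat F}:X\to(\R^C)^{\hat F}$ such that $\norm{x'_i-x_i}<1/8$ and
\begin{equation}\label{eq: few zeros}
\#\{i\in\hat F\mid x'_i=0\}\le j_F
\end{equation}
at every point of $X$.
Extend $x'$ continuously to $Y\times\Omega\times\mathcal C$, keeping $\norm{x'_i-x_i}<1/8$.
The set where \eqref{eq: few zeros} fails is compact and disjoint from $X$.
So there is a finite set $E\supset F$ such that \eqref{eq: few zeros} holds at every point of $Y\times\Omega\times\mathcal C$ satisfying
\begin{equation}\label{eq: finitely many}
\mu(x)\le\omega,\qquad G_i(z,s,\omega)=\Phi_i(y)\quad(i\in\hat E).
\end{equation}

Let $[t]$ denote an integer nearest to $t$.
Choose continuous functions $\chi:\R\to[0,1]$ and $\rho:\R\to\R$ such that
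\begin{itemize}
\item $\chi(t)=1$ if $|t-[t]|\le1/8$, and $\chi(t)=0$ if $|t-[t]|\ge1/4$;
\item $\rho(t)=[t]$ if $|t-[t]|\le1/4$, and $|\rho(t)-t|\le1/4$ for all $t$.
\end{itemize}
Fix $z\in Z$. Our parameter is
\[ v=(u,q)\in[-1,1]^{\hat E}\times\left([-1,1]^{C-1}\right)^{\hat F}=[-1,1]^M. \]
Given $y$ and $v$, put
\begin{align*}
&t_i=\Phi_i(y)+u_i/2,\quad s_i=\rho(t_i)&&(i\in\hat E),\\
&x_i=\chi(t_i)\,(t_i-[t_i],\,q_i)&&(i\in\hat F),
\end{align*}
and let all other $s_i$ and $x_i$ be zero.
If $x_i\ne0$, then $s_i\in\Z$.
By Lemma \ref{lemma: tests} (2), the point $p=(y,z,s,\mu(x),x)$ lies in $Y\times\Omega\times\mathcal C$. It depends continuously on $(y,v)$.
Define $H_F(y,v)=(t',u',q')$ by
\begin{align*}
&(t'_i,q'_i)=(t_i,q_i)+x'_i(p)-x_i&&(i\in\hat F),\\
&u'_i=2\left(G_i(z,s,\mu(x))-\Phi_i(y)\right)&&(i\in\hat E).
\end{align*}
Then $|t'_i-\Phi_i(y)|<5/8$, $\norm{q'_i-q_i}<1/8$ and $|u'_i-u_i|=2|G_i-t_i|\le3/4$.

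Suppose $(u',q')=0$.
Then $p$ satisfies \eqref{eq: finitely many}, and hence \eqref{eq: few zeros}.
If $t'_i$ is an integer, then $|t_i-t'_i|<1/8$, so $x_i=(t_i-t'_i,q_i)$.
It follows that $x'_i(p)=(0,q'_i)=0$.
Thus at most $j_F$ of the numbers $t'_i$ are integers.
\end{proof}

Suppose $\mdim(X)<C\theta$. Choose $\beta$ with
\[ \max\left(\mdim(X)/C,\ D/2\right)<\beta<\theta, \]
and fix $k$ so that $j_S\le\beta|S|$ for all $S\in\mathcal S_k$.
Take $0<\gamma<1/16$ smaller than the distance between the image of $H_S$ and $A(S,j_S)\times\{0\}$, for every $S\in\mathcal S_k$.
Take $\zeta>0$ such that $d_S(y,y')<\zeta$ implies
\[ \norm{H_S(y,\cdot)-H_S(y',\cdot)}\le\gamma,\qquad\norm{\Phi_S(y)-\Phi_S(y')}\le\gamma\qquad(S\in\mathcal S_k). \]

Let $B$ be a tile of level $m>k$, and write it as a disjoint union of $k$-tiles $S_\nu c_\nu$.
Put $j=\lfloor\beta|B|\rfloor$, so that $j\ge\sum_\nu j_{S_\nu}$.
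Since $\zeta$ does not depend on $m$ and $2\beta>D$, for large $m$ we have
\[ j\ge2,\qquad\widim_\zeta(Y,d_B)\le2j-1. \]
Define $H(y,(v_\nu)_\nu)=\left(H_{S_\nu}(c_\nu y,v_\nu)\right)_\nu$.
After reordering the coordinates, $H(y,v)$ is within $3/4$ of $(\Phi_B(y),v)$.
Its distance from $A(B,j)\times\{0\}$ exceeds $\gamma$, because each point of that set has a component in some $A(S_\nu,j_{S_\nu})\times\{0\}$.
Moreover $H(y,\cdot)$ and $\Phi_B(y)$ change by at most $\gamma$ when $y$ moves by less than $\zeta$ in the metric $d_B$.

Apply Lemma \ref{lemma: basic} (4) to $y\mapsto(H(y,\cdot),\Phi_B(y))$, with the uniform norm on the first component.
We get a map $f:Y\to P$ with $\dim P\le2j-1$, and maps $\tilde H$, $\tilde\Phi$ such that $\tilde H$ avoids $A(B,j)\times\{0\}$ and
\[ \lVert\tilde\Phi\circ f-\Phi_B\rVert\le\gamma,\qquad\lVert\tilde H(p,v)-(\tilde\Phi(p),v)\rVert\le3/4+2\gamma<1. \]
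By Lemma \ref{lemma: desuspension} there is $f':P\to\R^{\hat B}\setminus A(B,j)$ within distance $1$ of $\tilde\Phi$.
Compose $f'\circ f$ with the map of Lemma \ref{lemma: grid} for $\Lambda=\Z$.
The result maps $Y$ to a polyhedron of dimension at most $j$ and is within distance $2$ of $\Phi_B$.
By \eqref{eq: phi} it is an $\varepsilon_0$-embedding for $d_B$.
So $\widim_{\varepsilon_0}(Y,d_B)\le\beta|B|$ for all tiles $B$ of large level.
This gives $\theta\le\beta$, a contradiction.
\end{proof}

\subsection{Prescribing the mean dimension}

\begin{lemma}\label{lemma: intermediate}
If $a<\infty$ and $\delta>0$, then for some $C$ there is a subsystem $X_0\subset X'\subset X(C)$ with $a-\delta\le\mdim(X')\le a$.
\end{lemma}

\begin{proof}
Choose $C$ with $C\theta>a$, and then $M$ with $2rC/M<\delta$.
Choose $k$ so that all $k$-shapes have at least $M$ elements.
Color each $S\in\mathcal S_k$ with the colors $1,\dots,M$, using each color at most $2|S|/M$ times.
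Every $z\in Z$ then determines a coloring of $\Gamma$, and so of $\hat\Gamma$.

Let $X_m\subset X(C)$ be given by the condition that $x_i=0$ whenever the color of $i$ exceeds $m$. Thus $X_0\subset X_1\subset\dots\subset X_M=X(C)$.
Let $V_m\subset Z\times\mathcal C$ be given by the condition that $x_i=0$ unless $i$ has color $m$.
Since $Z$ is zero dimensional, counting the free entries gives $\mdim(V_m)\le2rC/M$.
Replacing entries by zero preserves the condition $\mu(x)\le\omega$, so $X_m$ embeds in $X_{m-1}\times V_m$.
Hence $\mdim(X_m)\le\mdim(X_{m-1})+\delta$.
By Propositions \ref{prop: fibers} and \ref{prop: lower bound} we have $\mdim(X_0)<a<\mdim(X_M)$.
Take the largest $m$ with $\mdim(X_m)\le a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}, except for (2)]
We have factor maps $\pi_n:X^{(n)}\to Y$ with $\mdim(X^{(n)})\le a$ and $\mdim(X^{(n)})\to a$.
For $a<\infty$ they come from Lemma \ref{lemma: intermediate}, and for $a=\infty$ we take the systems $X(C)$ with $C\to\infty$.
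By Proposition \ref{prop: fibers} they have zero relative mean dimension, and bounded width if $\Gamma=\Z^\ell$.

Let $A$ be the one-point compactification of $\bigsqcup_nX^{(n)}$, and put
\[ X=(Y\times\{\infty\})\cup\bigcup_n\{(\pi_n(x),x)\mid x\in X^{(n)}\}\subset Y\times A. \]
Let $\pi:X\to Y$ be the projection.
Given $\varepsilon>0$, the system $X$ is the disjoint union of finitely many $X^{(n)}$ and a clopen invariant set $T$ whose image in $A$ has diameter less than $\varepsilon$.
For every $F$ we have $\widim_\varepsilon(T,d_F)\le\widim_\varepsilon(Y,d_F)$, and the fibers of $\pi|_T$ have $d_F$-diameter less than $\varepsilon$.
Therefore $\mdim(X)=a$ and $\mdim(\pi)=0$, and $\pi$ has bounded width if all the $\pi_n$ do.
\end{proof}

\subsection{Minimal extensions}

The next proposition preserves both zero relative mean dimension and bounded width. So it gives part (2) and completes the proof of Theorem \ref{theorem: main}.

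\begin{proposition}\label{prop: minimal}
Let $Y$ be a free minimal system, and let $\pi:X\to Y$ be a factor map with $\mdim(X)\ge\mdim(Y)$.
Then there is a factor map $\pi':X'\to Y$ such that $X'$ is minimal and $\mdim(X')=\mdim(X)$.
Moreover, for every $\varepsilon>0$ there are $\varepsilon'>0$ and a finite set $K\subset\Gamma$ such that
\begin{equation}\label{eq: cone}
W_\varepsilon(\pi',F)\le W_{\varepsilon'}(\pi,KF)+1\quad\text{for all $F$}.
\end{equation}
\end{proposition}

We use the \textbf{orbit capacity} $\ocap(E)=\lim_F|F|^{-1}\sup_y\#\{g\in F\mid gy\in E\}$ of a set $E\subset Y$.
It is subadditive and invariant under $\Gamma$.
A set with $N$ disjoint translates has orbit capacity at most $1/N$.
As $Y$ is free, every point therefore has neighborhoods of arbitrarily small orbit capacity.

\begin{proof}
Let $Q=[0,1]^{\{0,1,2,\dots\}}$, with the norm $\sup_j2^{-j}|q_j|$.
Embed $X$ topologically in $\{q\in Q\mid q_0=1\}$ and give it the induced metric.
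Then the vector $\lambda x$ determines $\lambda$, and also $x$ if $\lambda>0$.
We work in the system $Y\times Q^\Gamma$.
Two of its points are \textbf{$(K,\kappa)$-close} if their $Y$-coordinates, and their $Q$-coordinates at each $g\in K$, are within $\kappa$.

A pair of continuous maps $\alpha:Y\to[0,1]$, $\beta:Y\to Q$ is \textbf{admissible} if $\alpha+\beta_j\le1$ for all $j$.
For such a pair put
\[ \Theta(x,\lambda)=\Bigl(\pi(x),\ \bigl(\beta(g\pi(x))+\lambda\,\alpha(g\pi(x))\,gx\bigr)_{g\in\Gamma}\Bigr)\qquad(x\in X,\ 0\le\lambda\le1). \]
The image $X[\alpha,\beta]$ of $\Theta$ is a subsystem that projects onto $Y$.

Suppose $\alpha$ is not identically zero.
Then every orbit of $Y$ meets $\{\alpha>0\}$, so $\Theta$ identifies $X[\alpha,\beta]$ with the mapping cylinder of $\pi$.
This has two consequences.

First, $\lambda$ is a factor map onto $[0,1]$ with the trivial action.
Its fibers are copies of $X$ for $\lambda>0$, under the equicontinuous maps $\Theta(\cdot,\lambda)$, and a copy of $Y$ for $\lambda=0$.
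By Theorem \ref{theorem: positive} (1),
\begin{equation}\label{eq: cylinder}
\mdim(X[\alpha,\beta])=\mdim(X).
\end{equation}

Second, the projection $X[\alpha,\beta]\to Y$ satisfies \eqref{eq: cone}, with $\varepsilon'$ and $K$ independent of the pair.
Indeed, choose them so that $(K,\varepsilon')$-close points are at distance less than $\varepsilon$.
If $f:(\pi^{-1}(y),d_{KF})\to P$ is an $\varepsilon'$-embedding, then $\Theta(x,\lambda)\mapsto\lambda f(x)$ is an $\varepsilon$-embedding, for $d_F$, of the fiber over $y$ into the cone over $P$.

\begin{claim}\label{claim: step}
Let $(\alpha,\beta)$ be admissible and $\eta,\delta>0$.
There are an admissible pair $(\alpha',\beta')$, a continuous function $u:Y\to[0,1]$ and a finite set $T\subset\Gamma$ such that:
\begin{itemize}
\item $\ocap\{u>0\}<\delta$, and $(\alpha',\beta')=(\alpha,\beta)$ on $\{u=0\}$;
\item $X[\alpha',\beta']$ lies in the open $\eta$-neighborhood of $X[\alpha,\beta]$;
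\item for each $p\in X[\alpha',\beta']$, the open $\eta$-neighborhood of $Tp$ contains $X[\alpha,\beta]$.
\end{itemize}
\end{claim}

\begin{proof}
Choose a finite symmetric set $K\ni e$ and $\kappa>0$ such that $(K,6\kappa)$-close points are at distance less than $\eta/2$.
Choose finitely many points $\Theta(x_j,\lambda_j)$ that are $\eta/2$-dense in $X[\alpha,\beta]$, and put $y_j=\pi(x_j)$.
Take a finitely supported function $f:\Gamma\to[0,1]$ with $f(e)=1$ and $|f(hg)-f(g)|\le\kappa$ for $h\in K$ and $g\in\Gamma$.
For example, let $f$ decay linearly with the word length in $K$.
Put $F=K\cdot\mathrm{supp}\,f$.

The system $Y$ is free and has no isolated points.
So we can choose small closed sets $V_j$ with nonempty interior, near $y_j$, such that:
\begin{itemize}
\item the sets $gV_j$ (for all $g\in F$ and all $j$) are pairwise disjoint, and their union has orbit capacity less than $\delta$;
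\item for $y\in V_j$ and $g\in F$, the values $gy$, $\alpha(gy)$, $\beta(gy)$ are within $\kappa$ of $gy_j$, $\alpha(gy_j)$, $\beta(gy_j)$.
\end{itemize}
Take continuous functions $c_j:Y\to[0,1]$ that vanish outside $V_j$ and equal $1$ on a nonempty open set $O_j$.
Put $u(gy)=f(g)c_j(y)$ for $y\in V_j$ and $g\in F$, and $u=0$ elsewhere.
Then $|u(hy)-u(y)|\le\kappa$ for all $h\in K$ and $y\in Y$.
With $t_+=\max(t,0)$, define
\[ \alpha'=(1-2u)_+\,\alpha,\qquad\beta'(y)=\beta(y)+(2u(y)-1)_+\,\lambda_j\,\alpha(y)\,gx_j\quad(y\in gV_j), \]
and $\beta'=\beta$ elsewhere. This pair is admissible.

Let $p=\Theta'(x,\lambda)$ be a point of $X[\alpha',\beta']$, and put $y=\pi(x)$.
If $u(y)\le1/2$, then $p$ is $(K,4\kappa)$-close to $\Theta(x,(1-2u(y))\lambda)$.
If $u(y)>1/2$, then $y\in gV_j$ for some $j$ and $g\in\mathrm{supp}\,f$, and $p$ is $(K,6\kappa)$-close to $\Theta(gx_j,(2u(y)-1)\lambda_j)$.
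This proves the second assertion.
It also shows that $p$ is within $\eta/2$ of $\Theta(x_j,\lambda_j)$ when $y\in O_j$.
By minimality there is a finite set $T$ such that $Ty$ meets every $O_j$ for every $y\in Y$.
This proves the third assertion.
\end{proof}

Start with $(\alpha_1,\beta_1)=(1,0)$.
Apply the claim to $(\alpha_k,\beta_k)$ with parameters $\eta_k,\delta_k$ to obtain $(\alpha_{k+1},\beta_{k+1})$, $u_k$ and $T_k$.
Write $X_k=X[\alpha_k,\beta_k]$, and let $\Theta_k$ be the corresponding map.
We require $\delta_1<1/2$, $\delta_{k+1}\le\delta_k/2$ and $\eta_{k+1}\le\eta_k/2$.
Then $\sum_k\delta_k<1$, so no $\alpha_k$ vanishes identically.
The sets $X_k$ converge in the Hausdorff metric to a subsystem $X'$ within distance $2\eta_k$ of $X_k$.
The projection $\pi':X'\to Y$ is onto.

We choose $\eta_k$ after $X_k$ is known, so small that the following hold.
\begin{enumerate}
\item[(a)] If $k\ge2$, then for each $p\in X'$ the $\eta_{k-1}$-neighborhood of $T_{k-1}p$ contains $X_{k-1}$.
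\item[(b)] $W_{1/n}(\pi',F)\le W_{1/n}(X_k\to Y,F)$ for the first $k$ pairs $(n,F)$ in a fixed enumeration.
\item[(c)] $\mdim_{1/k}(X')\le\mdim(X)+1/k$.
\end{enumerate}
Condition (a) is an open condition on $p$ that holds on $X_k$.
For (b) use Lemma \ref{lemma: basic} (2) and the compactness of $Y$.
For (c), use \eqref{eq: cylinder} to find $m$ with $\widim_{1/k}(X_k,d_S)\le(\mdim(X)+1/k)|S|$ for all $S\in\mathcal S_m$. Then apply Lemma \ref{lemma: basic} (2) and \eqref{eq: tiles}.

By (a), every orbit of $X'$ is dense in $X'$.
By (b) we get \eqref{eq: cone}, and by (c) we get $\mdim(X')\le\mdim(X)$.
It remains to choose $\delta_k$ so that the reverse inequality holds.

The map $\Theta_k(\cdot,1)$ embeds $X$.
So there are a finite set $K\ni e$ and $\kappa>0$ such that $d(x,x')<1/k$ whenever $\Theta_k(x,1)$ and $\Theta_k(x',1)$ are $(K,\kappa)$-close.
Choose $N$ with $2^{-N}\le\kappa$, and let $h(x)\in[0,1]^N$ consist of the first $N$ components of the $Q$-coordinate of $\Theta_k(x,1)$ at $e$.
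Choose $\zeta>0$ so that points at distance less than $\zeta$ are $(\{e\},\kappa)$-close.
We require $2(N+1)\delta_k\le1/k$.

For $m>k$ put $\xi=\max(u_k,\dots,u_{m-1})$. Then $\ocap\{\xi>0\}\le2\delta_k$.
Consider the map
\[ x\longmapsto\bigl(\xi(g\pi(x))\cdot(1,h(gx))\bigr)_{g\in KF}. \]
Along F{\o}lner sets $F$, its image lies in a polyhedron of dimension at most $(1/k+o(1))|F|$.
Suppose that it takes the same value at $x$ and $x'$, and that $d_{KF}(\Theta_m(x,1),\Theta_m(x',1))<\zeta$.
For each $g\in KF$ there are two cases.
Either $h(gx)=h(gx')$, or $\xi$ vanishes at both $g\pi(x)$ and $g\pi(x')$.
In the second case $\Theta_m$ and $\Theta_k$ have the same coordinate at $g$ for both points.
In both cases the coordinates of $\Theta_k(x,1)$ and $\Theta_k(x',1)$ at $g$ are within $\kappa$, and so are $g\pi(x)$ and $g\pi(x')$.
Hence $d_F(x,x')<1/k$. This proves
\[ \mdim_{1/k}(X)\le\mdim_\zeta(X_m)+1/k\qquad(m>k). \]
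Since $X_m\to X'$, Lemma \ref{lemma: basic} (2) and \eqref{eq: tiles} give $\limsup_m\mdim_\zeta(X_m)\le\mdim_\zeta(X')$.
So $\mdim_{1/k}(X)\le\mdim(X')+1/k$ for every $k$, and $\mdim(X)\le\mdim(X')$.
\end{proof}

\section{Proof of Theorem \ref{theorem: positive}}\label{section: positive}

\subsection{A multiplicative inequality}

\begin{proposition}\label{prop: multiplicative}
Let $\pi:X\to Y$ be a factor map, $\varepsilon>0$ and $k\ge1$.
Put $w_S=W_\varepsilon(\pi,S)$ and $w=\max_{S\in\mathcal S_k}w_S$. Then
\[ \mdim_\varepsilon(X)\le\max_{S\in\mathcal S_k}\frac{w_S}{|S|}+(w+1)\,\mdim(Y). \]
\end{proposition}

\begin{proof}
By Lemma \ref{lemma: basic} (2), for each $S\in\mathcal S_k$ there are a finite open cover $\{V_i\}_{i\in I_S}$ of $Y$ and $\varepsilon$-embeddings $h_i:(\pi^{-1}(V_i),d_S)\to P_i$ with $\dim P_i\le w_S$.
Let $\eta$ be a Lebesgue number of all these covers.

Let $B$ be a tile of level $m>k$, written as a disjoint union of $k$-tiles $S_\nu c_\nu$.
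Take an $\eta$-embedding $f:(Y,d_B)\to P$ with $\dim P=\widim_\eta(Y,d_B)$.
Subdivide $P$ so that the preimages of open stars have $d_B$-diameter less than $\eta$.
For each vertex $v$ and each $\nu$, choose $i(v,\nu)\in I_{S_\nu}$ with $c_\nu f^{-1}(\st(v))\subset V_{i(v,\nu)}$.

Let $\Delta_\nu$ be the simplex with vertex set $I_{S_\nu}$.
For a simplex $\sigma$ of $P$, let $D_\sigma\subset\prod_\nu\Delta_\nu$ be the product of the faces spanned by $\{i(v,\nu)\mid v\in\sigma\}$.
These convex polytopes increase with $\sigma$, and the $j$-skeleton of a convex polytope is $(j-1)$-connected.
So by induction over the skeleta there is a continuous map $\lambda=(\lambda_{\nu,i}):P\to\prod_\nu\Delta_\nu$ that sends each $\sigma$ into the $(\dim\sigma)$-skeleton of $D_\sigma$.
If $\lambda_{\nu,i}(f(y))>0$, then $c_\nu y\in V_i$.
Therefore
\[ g_\nu(x)=\sum_{i\in I_{S_\nu}}\lambda_{\nu,i}(f(\pi(x)))\,h_i(c_\nu x) \]
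is a well defined continuous map from $X$ to the join of the polyhedra $P_i$ $(i\in I_{S_\nu})$.

If $g_\nu(x)=g_\nu(x')$, then $h_i(c_\nu x)=h_i(c_\nu x')$ for some $i$.
So $(g_\nu)_\nu$ is an $\varepsilon$-embedding for $d_B$.
Its image lies in a finite union of products of joins, in which the $\nu$-th join has $n_\nu+1$ factors and $\sum_\nu n_\nu\le\dim P$.
Hence
\begin{align*}
\widim_\varepsilon(X,d_B)&\le\max_{(n_\nu)}\sum_\nu\bigl((n_\nu+1)(w_{S_\nu}+1)-1\bigr)\\
&\le\sum_\nu w_{S_\nu}+(w+1)\,\widim_\eta(Y,d_B).
\end{align*}
Divide by $|B|$ and let $m\to\infty$.
\end{proof}

If $\mdim(Y)=0$, letting $k\to\infty$ gives $\mdim_\varepsilon(X)\le\mdim(\pi)$.
Since $\mdim(\pi)\le\mdim(X)$ always holds, this proves part (1) of Theorem \ref{theorem: positive}.
If $W_\varepsilon(\pi)<\infty$, then $w\le W_\varepsilon(\pi)$ and the first term tends to zero as $k\to\infty$.
This proves the inequality in part (2).

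\subsection{Sharpness}

Fix an integer $w\ge0$, and enumerate the nonempty finite subsets of $\Gamma$ as $F_1,F_2,\dots$.
Let $Z'$ be the zero dimensional system of all sequences of colorings $\kappa_m:\Gamma\to\{1,\dots,|F_m|^2\}$ such that $F_mg\cap F_mg'=\emptyset$ whenever $g\neq g'$ and $\kappa_m(g)=\kappa_m(g')$.
Greedy coloring shows that $Z'$ is nonempty.

Put $X=Z'\times[0,1]^\Gamma$.
On the second factor use the metric $\sup_g\rho_g|x_g-x'_g|$, where $\rho_e=1$, $0<\rho_g\le1/4$ for $g\ne e$, and $\rho_g\to0$.
Then $\mdim_{1/2}(X)\ge1$, because $\widim_{1/2}([0,1]^n,\norm{\cdot})=n$ \cite[Lemma 3.2]{LW}.

Choose pairwise disjoint sets $L_{m,i}\subset\mathbb N$ of size $|F_m|+1$, one for each $m$ and each color $i$.
For $l\in L_{m,\kappa_m(g)}$, let $\mu_{g,l}$ be the $(w+1)$-th largest of the numbers $b_{3,l}(x_h)$ $(h\in F_mg)$, or zero if $|F_m|\le w$.
Put $\mu_{g,l}=0$ for all other pairs $(g,l)$.
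Let $\pi$ be the equivariant map that records the point of $Z'$ and all the numbers $\mu_{g,l}$, and let $Y$ be its image.

As in Lemma \ref{lemma: tests}, each coordinate $x_h$ contributes to at most one $\mu_{g,l}$, and a nonzero $\mu_{g,l}$ needs $w+1$ contributions.
So on a given fiber and for a given $m$, we have $\mu_{e,l}=0$ for some $l\in L_{m,\kappa_m(e)}$.
Lemma \ref{lemma: grid} then gives $W_{1/2}(\pi,F_m)\le w$. Thus $W_{1/2}(\pi)\le w$.

For each $l_0$ there is a finite set $K$ such that, for every finite $B$, at most $|KB|/(w+1)$ of the numbers $\mu_{g,l}$ with $g\in B$ and $l\le l_0$ are nonzero.
At a given scale only finitely many $l$ matter, so $\mdim(Y)\le1/(w+1)$.
Consequently
\[ 1\le\mdim_{1/2}(X)\le\left(W_{1/2}(\pi)+1\right)\mdim(Y)\le1. \]
Equality holds throughout, and $W_{1/2}(\pi)=w$. This completes the proof of Theorem \ref{theorem: positive}.

\end{document}
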